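# Rigidity in 3-space with non-abelian symmetry is equivalent to Edmonds' problem

Claude

*Autonomous unpublished manuscript*

## Abstract

For several symmetry groups in the plane, counting conditions decide whether a symmetry-generic bar and joint framework is infinitesimally rigid. Schulze conjectured that in higher dimensions generic isostaticity, the symmetry counts and finitely many conditions excluding "flatness" characterize the isostatic frameworks.

We show that for every non-abelian point group in dimension 3, symmetry-generic infinitesimal rigidity is polynomial-time equivalent to Edmonds' problem of deciding whether a symbolic determinant is non-zero. For all polyhedral groups and all non-abelian crystallographic point groups, the same holds for isostaticity, even among generically isostatic graphs that satisfy all the symmetry counts. A Laman-type theorem for one of these groups would therefore imply new lower bounds in complexity theory.

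We also give a counterexample to the conjecture with half-turn symmetry in which no four joints are coplanar.

## 1 Introduction

Connelly, Fowler, Guest, Schulze and Whiteley [3] showed that a symmetric isostatic framework satisfies certain counts on its fixed joints and bars. Schulze [14] proved that for 3-fold rotational symmetry in the plane, these counts and the Laman conditions characterize the symmetry-generic isostatic frameworks. Characterizations of infinitesimal rigidity followed for reflection symmetry and many rotation groups in the plane [9, 16], and for some symmetric body-bar frameworks [15].

For bar and joint frameworks in space, Schulze [14, Section 6.2] proposed to take the non-symmetric problem as given and to ask what symmetry adds to it. Two conditions are necessary for a symmetric realization of a graph $G$ to be isostatic:

* **(a)** $G$ is generically isostatic;
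* **(b)** the counts of [3] hold for $G$ and for its symmetric subgraphs with the full edge count.

He conjectured that the only further obstruction is flatness forced by the symmetry, and that for each group this can be expressed by finitely many combinatorial conditions. Condition (a) is itself expected to have a good characterization in dimension 3. This is the subject of the Dress conjecture, whose analogue for the cofactor matroid was proved by Clinch, Jackson and Tanigawa [2] (see also [6]).

We show that symmetry adds as much difficulty as it possibly could. Rigidity is a special case of *Edmonds' problem* [5, 10], which asks whether a matrix of linear polynomials has non-zero determinant. We prove the converse for every non-abelian point group in dimension 3: each such matrix can be converted into a symmetric graph that is symmetry-generically infinitesimally rigid if and only if the matrix is non-singular (Theorem 5.1). For many groups, including the icosahedral rotation group of virus shells, the graph can be made to satisfy (a) and (b). Even a complete solution of the non-symmetric problem would not help to decide these instances.

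Theorem 5.6 refutes the conjecture without any reference to complexity, if flatness is understood as an affine dependence among at most four joints.

The proof uses chains of the "roof" graphs that occur in the rings of Tay [17] and of Cheng, Sitharam and Streinu [1]. Such a chain transmits the change in one distance to another distance, multiplied by a factor we cannot control. Symmetric copies of the chain have the same factor, and for a non-abelian group this suffices to perform exact linear algebra. Encoding algebra in linkages is an old idea (see [8]), but there one chooses the bar lengths, whereas we choose only the graph and the group action.

## 2 Definitions and preliminaries

### 2.1 Infinitesimal rigidity

A *framework* $(G,p)$ consists of a finite simple graph $G$ and a map $p:V(G)\to\mathbb R^3$ that separates adjacent vertices. We usually write $v$ for $p(v)$. Given velocities $u:V(G)\to\mathbb R^3$, the *strain* of a pair of vertices is
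$$\varepsilon(a,b)=(a-b)\cdot\big(u(a)-u(b)\big).$$
The map $u$ is an *infinitesimal motion* if every edge has strain zero. The matrix of this linear system is the *rigidity matrix*.

For $|V(G)|\ge3$, the framework is *infinitesimally rigid* if this matrix has rank $3|V(G)|-6$. A graph is *tight* if $|V(G)|\ge 3$ and $|E(G)|=3|V(G)|-6$. An infinitesimally rigid framework on a tight graph is *isostatic*, and a graph is *generically isostatic* if it has an isostatic realization.

Every tight subgraph of an isostatic framework is isostatic. In particular, it cannot be disconnected by deleting two or fewer vertices.

### 2.2 Wires

**Definition 2.1.** The *roof* on two disjoint pairs $\{a,b\}$, $\{c,d\}$ with *apex* $h$ is the complete graph on $\{a,b,c,d,h\}$ without the edges $ab$ and $cd$. A *wire* from a pair $e_0$ to a pair $e_5$ consists of four new pairs $e_1,\dots,e_4$ and, for $i=1,\dots,5$, a roof on $e_{i-1},e_i$ with a new apex. It has 13 new vertices, called *interior*, and 40 edges.

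**Lemma 2.2.** *Suppose that $e_0$ and $e_5$ span distinct lines, and place the interior vertices generically.*

1. *There is a number $\kappa\ne0$, the* ratio *of the wire, such that velocities on $e_0\cup e_5$ extend to an infinitesimal motion of the wire if and only if $\varepsilon(e_5)=\kappa\,\varepsilon(e_0)$. The extension is unique.*
2. *By moving one apex, we can give $\kappa$ any non-zero value while preserving (1).*
3. *A proper subset of the edges that meets $k$ interior vertices has at most $3k$ elements.*

**Proof.** Consider a roof with no four joints coplanar, and let $\lambda$ be the affine dependence of its five joints. Then $\sum_{i<j}\lambda_i\lambda_j\varepsilon(i,j)=0$ for all velocities. So its infinitesimal motions satisfy
$$\varepsilon(c,d)=-\frac{\lambda_a\lambda_b}{\lambda_c\lambda_d}\,\varepsilon(a,b).\tag{1}$$
The roof together with $ab$ is isostatic. Hence any velocities at $a,b$ extend to the roof, uniquely up to a rotation about the line $ab$.

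Let $\kappa$ be the product of the five factors in (1), and let $\ell_i$ be a non-zero infinitesimal rotation about the line of $e_i$. Rotations span the 6-dimensional space of infinitesimal rigid motions, and $\ell_0,\ell_5$ are independent. Thus $\ell_0,\dots,\ell_5$ form a basis, by genericity.

Any velocities on $e_0$ extend along the wire with five free parameters $\theta_0,\dots,\theta_4$. These change the velocities on $e_5$ by the rigid motion $\sum_{i\le4}\theta_i\ell_i$. This motion vanishes on $e_5$ only if it is a multiple of $\ell_5$, that is, only if all $\theta_i$ are zero. The velocities on $e_5$ with a given strain form a 5-dimensional affine space, so the first statement follows.

The second follows from (1), since $\lambda_a,\dots,\lambda_d$ are proportional to the barycentric coordinates of the apex.

Finally, uniqueness shows that the $40\times39$ matrix formed by the columns of the interior vertices has rank 39. Its only row dependence is obtained by combining the five relations above, and it involves all 40 edges. This gives the third statement. $\square$

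### 2.3 Edmonds' problem

An instance of *Edmonds' problem* is a matrix
$$M(t)=M_0+t_1M_1+\dots+t_kM_k,$$
where the $M_j$ are $n\times n$ integer matrices. The question is whether $\det M(t)$ is a non-zero polynomial. Random substitution gives a fast probabilistic test, but no short certificates are known for singular instances. The next result is due to Kabanets and Impagliazzo, and uses Valiant's simulation of formulas by determinants.

**Theorem 2.3** [7, 18]. *If the set of singular instances is in* NP*, then* NEXP $\not\subseteq$ P/poly *or the permanent has no arithmetic formulas of polynomial size over $\mathbb Z$.*

## 3 Symmetric frameworks

Let $S$ be a finite subgroup of $O(3)$. We choose coordinates so that its matrix entries lie in a number field $\mathbb K$. A *symmetric graph* is a graph $G$ with a homomorphism $\Phi:S\to\operatorname{Aut}(G)$, and we write $xv$ for $\Phi(x)(v)$. A realization is *symmetric* if $p(xv)=x\,p(v)$ for all $x\in S$ and $v\in V(G)$.

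These equations define a linear space over $\mathbb K$. We call $p$ *$(S,\Phi)$-generic* if its coordinates in a $\mathbb K$-basis of this space are algebraically independent. The graph is *$(S,\Phi)$-generically infinitesimally rigid* (*isostatic*) if such a $p$ gives an infinitesimally rigid (isostatic) framework. Equivalently, some symmetric realization has this property, so the definition agrees with that of [13, 14].

For a subgraph $H$ invariant under $x$, let $j_x(H)$ and $b_x(H)$ be the numbers of its vertices and edges fixed by $x$. If $H$ is isostatic in a symmetric realization, then by [3],
$$j_x(H)\operatorname{tr}x-b_x(H)=(1+\det x)\operatorname{tr}x.\tag{2}$$
We say that $G$ *satisfies the symmetry counts* if (2) holds for every $x\ne Id$ and every tight subgraph invariant under $x$. This is condition (b).

**Lemma 3.1.** *There is an $(S,\Phi)$-generically isostatic graph $B$ whose joints are distinct and span $\mathbb R^3$, in which every rotation of $S$ fixes two vertices, and which has as many free vertex orbits as we wish.*

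**Proof.** Take an $S$-invariant convex polytope with the origin in its interior. Raise the centroid of every facet slightly, in the radial direction, and then raise the midpoint of every original edge by a much smaller amount. This realizes the barycentric subdivision as an invariant simplicial convex polytope. It is isostatic by Dehn's theorem [4].

The axis of a rotation leaves the original polytope through the relative interiors of two faces, and the two corresponding vertices are fixed. Further free orbits can be attached by symmetric additions of 3-valent vertices. $\square$

We call $B$ the *base*. Until Theorem 5.6, every graph contains $B$, and realizations are $(S,\Phi)$-generic unless stated otherwise. A *motion* will mean an infinitesimal motion that vanishes on $B$. Thus a framework is infinitesimally rigid if and only if it has no non-zero motion. We fix vertices $o,b_1,\dots,b_4,a_1,\dots,a_k$ in distinct free orbits of $B$.

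**Definition 3.2.** A *signal* is a linear map from the space of motions to the space $\mathbb R^S$ of real functions on $S$. Two vertices $a,b$ at distinct points define the signal
$$[a,b](x)=\varepsilon(xa,xb)\qquad(x\in S).$$
A signal is *readable* if it is a non-zero scalar multiple of some $[a,b]$.

For $g\in S$ of order $q$, define operators on $\mathbb R^S$ by
$$(R_gz)(x)=z(xg),\qquad P_g=\frac1q\sum_{i=0}^{q-1}R_g^i,\qquad D_g=I-R_g.$$
Then $P_g$ is an orthogonal projection. If $g$ is an involution, put $N_g=\ker P_g$. If $g$ is a rotation of order at least 3 through the angle $\varphi$, put
$$N_g=\ker\big(R_g+R_g^{-1}-2\cos\varphi\,I\big).$$
For rotations of order 3 this is again $\ker P_g$.

The next lemma is the only place where we use that $S$ is non-abelian.

**Lemma 3.3.** *If $S$ is non-abelian, there are a rotation $g_0$ and elements $g_1,g_2,g_3$ of order 2 or 3 in $S$ such that the spaces $U=N_{g_0}$ and $U_i=U\cap N_{g_i}$ satisfy*
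$$0\neq U=U_1\oplus U_2=U_1\oplus U_3=U_2\oplus U_3.$$
*If $S$ has a subgroup that is dihedral of order 6 or 8, or isomorphic to $A_4$, then $g_0$ can be chosen of order 2 or 3.*

**Proof.** The restriction of $g\mapsto R_g$ to a subgroup is a multiple of its regular representation. So it suffices to examine the irreducible real representations of a suitable subgroup.

**Case 1:** *Two involutions $\sigma,\tau\in S$ generate a dihedral group of order 8.* Take $g_0=(\sigma\tau)^2$, which is a half-turn, and $(g_1,g_2,g_3)=(\sigma,\tau,\sigma g_0)$.

**Case 2:** *$S$ contains a rotation $g_0$ of order at least 3 and an involution $\sigma$ with $\sigma g_0\sigma=g_0^{-1}$.* Take $g_i=\sigma g_0^i$ for $i=1,2,3$.

In both cases $U$ is a non-zero sum of copies of a faithful 2-dimensional representation of the dihedral subgroup. On each copy, $g_1,g_2,g_3$ act as reflections in three different lines, and the claim follows.

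**Case 3:** *$S$ contains a copy of $A_4$.* This is a tetrahedral rotation group. Let $g_0,g_1,g_2$ be its half-turns and let $g_3$ have order 3. The half-turns act trivially on every irreducible representation except the 3-dimensional one. There, in suitable coordinates, the four spaces $N_{g_i}$ are the planes $z_0=0$, $z_1=0$, $z_2=0$ and $z_0+z_1+z_2=0$. The claim follows again.

It remains to see that one of the cases occurs. The group $\{(\det x)x:x\in S\}$ is a non-abelian finite rotation group, so it is dihedral or contains a tetrahedral group.

If it contains a tetrahedral group, then each element $g=(\pm g)^4$ of order 3 lies in $S$, and we are in Case 3. If it is dihedral, then $S$ contains two non-commuting involutions. They generate a dihedral group of order $2m$ with $m\ge3$. Either $4\mid m$, which gives Case 1, or $m$ has an odd divisor greater than 1, which gives Case 2. $\square$

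## 4 Symmetric extensions

Whenever we add a vertex, an edge or a wire, we add its whole orbit. New vertex orbits are free unless a stabilizer is specified. The wires in one orbit are congruent, so they have the same ratio. Hence a wire from $\{a,b\}$ to $\{c,d\}$ enforces exactly the equation
$$[c,d]=\kappa\,[a,b],$$
with a single scalar $\kappa\ne0$.

A *lever* is a new vertex $v$ joined to two vertices of $B$, which are $b_1,b_2$ unless we say otherwise. Let $\nu\neq0$ be normal to the plane of these three joints. The possible velocities on the orbit of $v$ are
$$u(xv)=\theta_v(x)\,x\nu,\qquad\theta_v\in\mathbb R^S.$$
Both $[v,b_3]$ and $[v,b_4]$ are non-zero multiples of $\theta_v$.

To *copy* a readable signal $z$, we add a lever $v$ and a wire from the pair that reads $z$ to $\{v,b_3\}$. Then $\theta_v$ is a non-zero multiple of $z$.

An extension of a graph is *neutral* if every motion extends uniquely and the number of new edges is three times the number of new vertices. Copying is neutral by Lemma 2.2.

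**Lemma 4.1.** *Let $z,z'$ be readable. Each of the following signals is readable in a neutral extension with $O(|S|)$ new vertices:*

1. *$\alpha z+\beta z'$, for some non-zero scalars $\alpha,\beta$;*
2. *$P_gz$, if $g$ has order 2 or 3;*
3. *$D_gz$, if $g\neq Id$ is a rotation.*

**Proof.** (1) Copy $z,z'$ to levers $v,v'$ with normals $\nu,\nu'$. Then
$$[v,v']=\big((v-v')\cdot\nu\big)\theta_v+\big((v'-v)\cdot\nu'\big)\theta_{v'},$$
and both coefficients are non-zero.

(2) Copy $z$ to a lever $v$. If $g$ is an involution, then $(v-gv)\cdot g\nu=-(v-gv)\cdot\nu$. Therefore
$$[v,gv]=2\big((v-gv)\cdot\nu\big)P_g\theta_v.$$
The coefficient is non-zero because $v,gv,b_1,b_2$ are not coplanar.

If $g$ has order 3, add a vertex $f$ with stabilizer $\langle g\rangle$, and join it to $v,gv,g^2v$. It lies on the axis of $g$. Fix $x\in S$ and write $u(xf)=x\eta$. The three edges at $xf$ give
$$(g^iv-f)\cdot\eta=c\,\theta_v(xg^i)\quad(i=0,1,2),\qquad c=(v-f)\cdot\nu\ne0.$$
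These equations determine $\eta$ uniquely, so the extension is neutral. Their sum shows that the axial component of $\eta$ is a fixed non-zero multiple of $(P_g\theta_v)(x)$. Hence $[f,f_0]$ reads $P_gz$, where $f_0$ is a vertex of $B$ fixed by $g$.

(3) Let $f_0,f_1$ be vertices of $B$ fixed by $g$, and let $d$ be a direction vector of the axis. Copy $z$ to a lever $v$ on $f_0,f_1$. Add a second lever $w$ on $f_0,f_1$ and the edge $vw$. With the normals $d\times v$ and $d\times w$, this edge says that $\theta_w=\theta_v$, so the extension is neutral. Since $g(d\times w)=d\times gw$, we obtain
$$[v,gw]=-\det(d,v,gw)\,D_g\theta_v,$$
and the determinant is non-zero. $\square$

An extension *imposes* a condition if its motions restrict bijectively to those motions of the original graph that satisfy the condition.

**Lemma 4.2.** *Let $z$ be readable. Each of the following can be imposed with $O(|S|)$ new vertices:*

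1. *$z=0$, by an extension that increases $|E|-3|V|$ by $|S|$;*
2. *$z\in N_g$, if $g$ is an involution or a rotation of order at least 3.*

**Proof.** For (1), copy $z$ to a lever $v$ and add the edge $vb_4$. For an involution, (2) follows from (1) and Lemma 4.1.

Let $g$ be a rotation of order at least 3. Add a vertex $f$ with stabilizer $\langle g\rangle$ and join it to a vertex $f_0$ of $B$ fixed by $g$. For each coset $x\langle g\rangle$ we then have $u(xf)=x\eta$, where $\eta$ is an arbitrary vector perpendicular to the axis. Moreover,
$$[f,b_1](xg^i)=-\eta\cdot g^ib_1.$$
As $\eta$ varies, this runs exactly once through the 2-dimensional space of solutions of the recurrence defining $N_g$ on that coset. A wire from the pair reading $z$ to $\{f,b_1\}$ therefore imposes $z\in N_g$. $\square$

## 5 The main results

**Theorem 5.1.** *Let $S$ be a non-abelian finite symmetry group in dimension 3.*

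1. *Deciding whether a symmetric graph is $(S,\Phi)$-generically infinitesimally rigid is equivalent to Edmonds' problem under polynomial-time many-one reductions.*
2. *Suppose that $S$ has a subgroup that is dihedral of order 6 or 8, or isomorphic to $A_4$. Then the same holds for $(S,\Phi)$-generic isostaticity. Moreover, the graphs produced by the reduction are generically isostatic and satisfy the symmetry counts.*

Part (2) covers all seven polyhedral groups and all non-abelian crystallographic point groups. The proof occupies four lemmas.

For a joint $v$, write $\bar v=v-o$. A *vector system* has unknowns in $\mathbb R^3$ and conditions of two kinds:

* *sums* $y=y'+y''$;
* *directions* $y\in\mathbb R\bar a$, where $a\in\{b_1,\dots,b_4,a_1,\dots,a_k\}$.

A system with $n_0$ unknowns, $n_1$ sums and $n_2$ directions is *square* if $3n_0=3n_1+2n_2$.

**Lemma 5.2.** *From an instance $M$ of Edmonds' problem one can construct, in polynomial time, a square vector system that has only the zero solution if and only if $\det M(t)\not\equiv0$.*

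**Proof.** A sum or difference of two existing unknowns can be introduced with one new unknown and one sum condition.

For a basis $\bar a,\bar b,\bar c$, let $\Pi(a;b,c)$ be the projection onto $\mathbb R\bar a$ along the span of $\bar b,\bar c$. We can introduce $y'=\Pi(a;b,c)y$ with four new unknowns and the conditions
$$y'\in\mathbb R\bar a,\quad y''\in\mathbb R\bar b,\quad y'''\in\mathbb R\bar c,\quad \tilde y=y''+y''',\quad y=y'+\tilde y.$$
Each of these steps determines its new unknowns uniquely and preserves $3n_0-3n_1-2n_2$.

Put $\Pi=\Pi(b_1;b_2,b_3)$. The composite $\Pi\circ\Pi(a_j;b_2,b_4)$ multiplies $\bar b_1$ by
$$\xi_j=\frac{\det(\bar b_1,\bar b_2,\bar b_4)\det(\bar a_j,\bar b_2,\bar b_3)}{\det(\bar a_j,\bar b_2,\bar b_4)\det(\bar b_1,\bar b_2,\bar b_3)}.$$
This is a non-constant function of $a_j$ that does not involve the other $a_i$. So $\xi_1,\dots,\xi_k$ are algebraically independent over $\mathbb Q$.

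Start with unknowns $y_1,\dots,y_n$ and write $\Pi y_i=\zeta_i\bar b_1$. The steps above produce unknowns
$$y_i^*=\big(M(\xi)\zeta\big)_i\,\bar b_1,$$
where integer coefficients are handled by repeated doubling. Finally, add the $n$ sums $y_i=\Pi y_i+y_i^*$, which make the system square. Since $y_i-\Pi y_i$ lies in the span of $\bar b_2,\bar b_3$, these say that $y_i=\zeta_i\bar b_1$ and $y_i^*=0$. The solution space is thus isomorphic to $\ker M(\xi)$. $\square$

From now on, $g_i$, $U$ and $U_i$ are as in Lemma 3.3.

**Lemma 5.3.** *From $M$ one can construct, in polynomial time, a symmetric graph $G_1\supseteq B$, readable signals $c_l,z_l,z_l'$ and indices $i_l\ne j_l$ in $\{1,2,3\}$, for $l=1,\dots,L$, such that:*

1. *$|E(G_1)|=3|V(G_1)|-6-L|S|$;*
2. *$(c_1,\dots,c_L)$ maps the motions of $G_1$ bijectively onto $(\mathbb R^S)^L$, and each $z_l$ and $z'_l$ is a real linear combination of $c_1,\dots,c_L$;*
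3. *the system*
$$c_l\in U,\qquad z_l\in U_{i_l},\qquad z_l'\in U_{j_l}\qquad(l=1,\dots,L)\tag{3}$$
*has only the zero solution if and only if $\det M(t)\not\equiv0$.*

**Proof.** The graph $G_1$ consists of $B$ and a number of *rotors*. A rotor $r$ is a pair of new vertices $v_r,w_r$ forming a triangle with $o$. Its motions are given by an arbitrary function $\omega_r:S\to\mathbb R^3$, through
$$u(xv)=x\big(\omega_r(x)\times\bar v\big)\qquad(v=v_r,w_r).$$
We treat vertices of $B$ as belonging to a rotor $0$ with $\omega_0=0$, and put $v_0=b_1$, $w_0=b_2$. For $v$ in $r$ and $v'$ in $r'$,
$$[v,v']=-(\omega_r-\omega_{r'})\cdot(\bar v\times\bar v').\tag{4}$$
The three signals $[v_r,v_{r'}]$, $[v_r,w_{r'}]$, $[w_r,w_{r'}]$ are therefore the coordinates of $\omega_r-\omega_{r'}$ in a basis of $\mathbb R^3$. Let the $c_l$ be these signals for $r\neq 0$ and $r'=0$. All the $z_l,z_l'$ will be of the form (4), so the first two statements hold.

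Put $Y=U/U_3$. For $z=z_{(1)}+z_{(2)}\in U_1\oplus U_2$, let $\pi_1z,\pi_2z,\pi_3z$ be the classes in $Y$ of $z_{(2)},z_{(1)},-z$. Then $\ker\pi_i=U_i$, and $(\pi_1,\pi_2,\pi_3)$ identifies $U$ with the space of triples in $Y$ whose sum is zero.

Under the conditions $c_l\in U$, a rotor thus carries an arbitrary triple
$$\omega_r^1,\omega_r^2,\omega_r^3\in Y\otimes\mathbb R^3,\qquad\omega_r^1+\omega_r^2+\omega_r^3=0.$$
Call a requirement $[v,v']\in U_i$ a *test of colour $i$*. By (4):

* three tests of colour $i$ express $\omega_r^i=\omega_{r'}^i$;
* the two tests of colour $i$ on $[v_r,a]$ and $[w_r,a]$ express $\omega_r^i\in Y\otimes\bar a$.

We now translate the system of Lemma 5.2.

* For each unknown $y$, take two rotors and force their triples to have the form $(y,-y,0)$ and $(y,0,-y)$. This takes nine tests.
* For each sum $y=y'+y''$, take one more rotor and equate its three entries with $y,-y',-y''$. This also takes nine tests.
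* For each direction, apply two tests to the entry $y$.

After choosing a basis of $Y$, the result is $\dim Y\ge1$ separate copies of the vector system. There are $L_0=3(2n_0+n_1)$ signals $c_l$. Since the system is square, there are $9n_0+9n_1+2n_2=2L_0$ tests.

Finally, take three copies of this construction on the same base, with the colours shifted cyclically, and put $L=3L_0$. Each colour now occurs $2L_0$ times. So the tests can be grouped into $L$ pairs $(z_l,z'_l)$ of different colours $(i_l,j_l)$. $\square$

Imposing $c_l\in N_{g_0}$, $z_l\in N_{g_{i_l}}$ and $z_l'\in N_{g_{j_l}}$ by Lemma 4.2 already reduces Edmonds' problem to infinitesimal rigidity. To obtain a tight graph, we combine each three of these conditions into one.

**Lemma 5.4.** *Suppose that $g_0$ has order $q\in\{2,3\}$. From $M$ one can construct, in polynomial time, a generically isostatic symmetric graph $G$ that is $(S,\Phi)$-generically isostatic if and only if $\det M(t)\not\equiv0$.*

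**Proof.** Write $P_i=P_{g_i}$ and $D=D_{g_0}$. Starting from $G_1$, use Lemmas 4.1 and 4.2(1) to impose, for every $l$, an equation
$$\alpha_lP_0c_l+\beta_lDP_{i_l}z_l+\gamma_lDP_{j_l}z_l'+\sum_{h=1}^q\delta_{lh}P_0Dc_l=0\tag{5}$$
with non-zero coefficients. Every step uses its own levers and wires, and the last $q$ terms are built separately. The resulting graph $G$ is tight, by Lemma 5.3(1).

We claim that the equations (5) are equivalent to (3). The last $q$ terms vanish, since $P_0D=0$, so (3) implies (5).

Conversely, assume (5). The images of $D$ and $P_0$ are $U$ and $U^\perp$. Hence $P_0c_l=0$, that is, $c_l\in U$, for all $l$. It follows that all $z_l,z_l'$ lie in $U$. Let $Q=I-P_0$ be the orthogonal projection onto $U$. Since $D=DQ$ and $D$ is injective on $U$, we are left with
$$\beta_lQP_{i_l}z_l+\gamma_lQP_{j_l}z_l'=0.$$
The operator $QP_i$ on $U$ is self-adjoint, and $\langle QP_iz,z\rangle=\|P_iz\|^2$. So its kernel is $U_i$, and its image is the orthogonal complement of $U_i$ in $U$. As $U_{i_l}+U_{j_l}=U$, the two images meet only in zero. Both terms therefore vanish, which gives (3). By Lemma 5.3, this proves the assertion about symmetric realizations.

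To see that $G$ is generically isostatic, move one apex in each individual wire, without regard to symmetry. By Lemma 2.2(2), the ratios can be prescribed independently. Copying now multiplies a signal by an arbitrary invertible diagonal matrix, and the remaining computations of Section 4 are unchanged. So (5) becomes
$$\Delta P_0\Delta c_l+\Delta D\Delta P_{i_l}\Delta z_l+\Delta D\Delta P_{j_l}\Delta z_l'+\sum_{h=1}^q\Delta P_0\Delta D\Delta c_l=0,$$
where each $\Delta$ stands for its own freely chosen invertible diagonal matrix. This is a square linear system in $c_1,\dots,c_L$. Its determinant is a polynomial in the diagonal entries, and it suffices to show that this polynomial is non-zero.

Number the elements of each coset $x\langle g_0\rangle$ from 1 to $q$. Let $F_h$ be the diagonal projection onto the elements numbered $h$. Substitute $0$ for the matrices $\Delta$ in the first three terms, and $F_h$ for those in the $h$-th remaining term. Since
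$$F_hP_0F_hDF_h=\tfrac1qF_h,$$
the system becomes $\frac1qc_l=0$ for all $l$, which is non-singular. $\square$

**Lemma 5.5.** *The graph $G$ of Lemma 5.4 satisfies the symmetry counts.*

**Proof.** Let $H$ be a tight subgraph invariant under $x\ne Id$, and put $H_0=H\cap B$.

Every edge outside $B$ joins two different vertex orbits, at least one of which is free. So no such edge is fixed by $x$. A vertex outside $B$ can be fixed only if $x$ has order 3. In that case (2) reads $b_x(H)=0$, which holds because it holds for $B$. We may therefore assume that $x$ fixes no vertex or edge outside $B$.

In an isostatic realization of $G$, the rows and columns of the rigidity matrix outside $B$ form a non-singular square matrix. Hence
$$|E(H)\setminus E(B)|\le3\,|V(H)\setminus V(B)|.$$
If $H_0$ has at least three vertices, it follows that $H_0$ is tight. Then (2) holds for $H_0$, because $B$ has an isostatic symmetric realization, and so it holds for $H$.

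Suppose instead that $H_0$ has at most two vertices. If $H$ meets the interior of a wire, it also meets the interior of its image under $x$. Since two vertices cannot separate $H$, it has at least three vertices that are not interior to wires.

Form $H^*$ by deleting all interior vertices and, for each wire wholly contained in $H$, adding its final pair $e_5$ as an edge. This is a simple $x$-invariant graph, and $|E(H^*)|\ge3|V(H^*)|-6$ by Lemma 2.2(3).

By construction, $H^*-V(B)$ is a forest: its only possible edges are those of the rotors, the edges $vw$ in Lemma 4.1(3), and the 3-stars in Lemma 4.1(2). Suppose it has $m$ vertices and $c$ components, and put $s=|V(H_0)|\le2$. Then $m+s\ge3$ and
$$3(m+s)-6\le m-c+sm+\binom s2.$$
This forces $c=1$. But an automorphism of a tree fixes a vertex or an edge, a contradiction. $\square$

**Proof of Theorem 5.1.** The reductions from Edmonds' problem are given by Lemmas 4.2 and 5.3–5.5.

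Conversely, graphs with fewer than three vertices, and edges whose ends are forced to coincide, can be handled directly. Otherwise we must decide whether the symmetric rigidity matrix $A$ has rank at least $r=3|V|-6$. Its entries are linear forms over $\mathbb K$. If $A$ has size $e\times m$ with $e\ge r$, this holds if and only if
$$\det\begin{pmatrix}A&X\\ X'&0\end{pmatrix}\not\equiv0,$$
where $X$ and $X'$ consist of new variables and have sizes $e\times(e-r)$ and $(m-r)\times m$.

Replace each coefficient by its multiplication matrix in a $\mathbb Q$-basis of $\mathbb K$. The determinant becomes the product of its conjugates. Clearing denominators gives an equivalent instance of Edmonds' problem. For isostaticity, we also check the edge count. $\square$

By Theorem 2.3, any characterization that provides efficiently checkable certificates of flexibility for one of these groups implies that NEXP $\not\subseteq$ P/poly or that the permanent has no polynomial-size formulas. For the groups in Theorem 5.1(2), this remains true when conditions (a) and (b) are taken for granted.

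**Remark 5.1.** As in [14], non-adjacent joints are allowed to coincide, but the hardness does not depend on this. In our graphs, coincidences can occur only in the orbits of the axial vertices $f$. There are no such vertices in Case 1 of Lemma 3.3. For the groups $\mathcal D_3$, $\mathcal T$, $\mathcal T_h$ and $\mathcal I$, their images are distinct.

In Theorem 5.1(1), coincidences can be avoided for every group. In Case 2, choose $g_0$ to generate all rotations of $S$ about its axis; in Case 3, $g_3$ already has this property. A coincidence then arises only if the group $K$ fixing the axis pointwise is dihedral.

In that situation, modify Lemma 4.2(2) by using two vertices $f,f'$ with stabilizer $K$, both joined to $f_0$, and a readable combination $\alpha[f,b_1]+\beta[f',b_2]$ in place of $[f,b_1]$. On a coset of $K$ this signal is
$$h\mapsto-\alpha\,\eta\cdot hb_1-\beta\,\eta'\cdot hb_2.$$
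It determines $\eta$ and $\eta'$, because $K$ spans all endomorphisms of the plane perpendicular to the axis. So it runs exactly once through the 4-dimensional restriction of $N_g$ to the coset.

A single half-turn already suffices for an obstruction that is not caused by flatness.

**Theorem 5.6.** *Let $\mathcal C_2$ be generated by a half-turn of $\mathbb R^3$. There is a symmetric graph $G$ on 34 vertices such that:*

1. *$G$ is generically isostatic and satisfies the symmetry counts;*
2. *no four joints of a $(\mathcal C_2,\Phi)$-generic realization are coplanar;*
3. *every symmetric realization of $G$ is infinitesimally flexible.*

**Proof.** Denote the action of the half-turn by a prime. Take as base the complete graph on $b_1,b_1',b_2,b_2'$. Add two levers $v,w$ on $b_1,b_2$, the edge $vw$, a wire from $\{v,v'\}$ to $\{w,w'\}$, and the images of all these. The graph has $8+26=34$ vertices and $6+8+2+80=96$ edges, so it is tight.

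Without the wires, the tetrahedra $b_1b_2vw$ and $b_1'b_2'v'w'$ turn about their base edges with independent speeds $\theta,\theta'$. In a $(\mathcal C_2,\Phi)$-generic realization the two wires have the same ratio, so they enforce the same equation. A non-zero motion remains. Since such a realization has maximum rank among the symmetric ones, (3) follows.

In a generic realization without symmetry the two ratios differ, so the wires force $\varepsilon(v,v')=\varepsilon(w,w')=0$. The first equation prescribes $\theta:\theta'$ as a function of $(v,v')$. This function is not constant: the coefficient of $\theta$ vanishes when $v'$ lies in the plane $b_1b_2v$, while that of $\theta'$ need not. The second equation prescribes the same function of $(w,w')$. Hence $\theta=\theta'=0$, and $G$ is generically isostatic.

Let $H$ be an invariant tight subgraph. If it contains all four base vertices, then, as in Lemma 5.5, it contains the whole base. It has no fixed vertex and two fixed edges, so (2) of Section 3 holds. Otherwise, again as in Lemma 5.5, it has at least three non-interior vertices, and we may count each complete wire as one edge on them. The possibilities are:

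* both lever orbits, with 4 vertices and at most 4 edges;
* one base orbit and one lever orbit, with 4 vertices and at most 3 edges;
* one base orbit and both lever orbits, with 6 vertices and at most 9 edges.

Each has too few edges, so the first statement holds.

Finally, the action on the vertices is free. Two complete orbits lie on two skew lines. Every other set of three or four joints contains a joint that can be placed independently of the rest. This proves the second statement. $\square$

## 6 Further work

### 6.1 The remaining groups

Lemma 3.3 fails for abelian groups, and we have not determined the complexity for them. In particular, we do not know whether every generically isostatic graph with a free action of $\mathcal C_3$ has an isostatic realization with 3-fold rotational symmetry in space. That would be the direct analogue of the theorem of [14].

For groups such as $\mathcal D_5$, we have proved the equivalence for infinitesimal rigidity but not for isostaticity. Here the symmetry counts allow only two joints on the principal axis, whereas Lemma 4.2(2) needs many.

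### 6.2 Forced symmetry

The non-zero motions constructed for Theorem 5.1 all break the symmetry, since $U$ contains no non-zero constant function. Our argument therefore says nothing about rigidity with respect to symmetry-preserving motions. For reflections and rotations in the plane, that problem has a good characterization [11], and it can be studied in space through the orbit rigidity matrix [12].
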